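# Error Bounds for Lagged Fibonacci Generators in Monte Carlo Simulation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lagged Fibonacci generators can give wrong answers in simulations of the Ising model. Coddington found empirically that the error falls quickly with the lag, and that multiplication works well even for small lags. We prove both effects. For every such generator with lag $P$ and a primitive feedback polynomial, a run using $R$ numbers has root mean square error $O(R^{-1/2+\eta}+e^{-cP})$ for each $\eta>0$. The bound is uniform in the operation and the taps. It holds for every finite simulation that can forget its initial state, and we show that this includes the Wolff and Swendsen-Wang algorithms. For the multiplicative generator we prove that, as the word length grows, the bias vanishes and the ideal central limit theorem holds, even at lag 2.

## 1 Introduction

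Monte Carlo error estimates are derived for independent random numbers, but are applied to the output of a deterministic recurrence. A common choice is the lagged Fibonacci generator (LFG) $\mathrm F(P,Q,\odot)$,
$$X_n=X_{n-P}\odot X_{n-Q},\qquad P>Q\ge1,$$
with output $u_n=X_n/2^b$. The $X_n$ lie in a group $G$ of $b$-bit words, and the operation is one of:

1. bitwise exclusive OR ($\oplus$);
2. addition or subtraction modulo $2^b$;
3. multiplication ($*$) of odd residues modulo $2^b$.

We also allow more taps. With $G$ written additively, the recurrence is then $X_n=\sum_{i=1}^Pc_iX_{n-i}$ with integer $c_i$. We assume throughout that $T(z)=z^P-\sum c_iz^{P-i}$ is primitive modulo 2, the usual condition for a long period. The seed $(X_0,\dots,X_{P-1})$ is uniform on $G^P$, and nothing else is random.

Since Ferrenberg, Landau and Wong [1] exposed the failure of generators of this kind, knowledge of their errors in simulation has come from experiments [2–5] and simplified models. Shchur and Blöte [3] fitted scaling laws to the errors. Triplet correlations were identified as a cause [6,7]. Mertens and Bauke [8] explained the advantage of multiplication by examining one step of the recurrence with independent inputs. Current high precision work still estimates the bias by extrapolating from shorter registers [9].

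The rigorous theory addresses other situations. Completely uniformly distributed sequences give consistent simulations [10,11]. Liu [12] obtained a rate for contracting Langevin chains driven by a whole period of a shift register, up to a bias that does not vanish with the run length. Dick, Rudolf and Zhu [13] proved that sequences with nearly the Monte Carlo rate exist, without constructing them. Nisan's guarantee [14] requires his own generator, and that of Alon *et al.* [15] requires a randomly chosen feedback polynomial.

We know of no earlier theorem that gives nearly the Monte Carlo rate for a Markov chain driven by a small part of the period of an arbitrary LFG. Theorem 1 does so, for runs exponentially long in the lag. Theorem 2 supplies a theory of the multiplicative generator, which Ref. [2] called for.

## 2 Monte Carlo Tests

Coddington [2] simulated the critical $16\times16$ Ising model with the Wolff, Swendsen-Wang (SW) and sequential Metropolis algorithms. He compared 25 independently seeded runs with the exact solution, using their mean deviation and a $\chi^2$ statistic. He found that:

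i. the error of an LFG falls rapidly with the lag, roughly exponentially in his description;

ii. multiplication gives no detectable error even for $\mathrm F(5,2,*)$;

iii. mixing in a second generator helps, although he cautioned that it might introduce new defects.

To extend these findings beyond any finite precision we need a definition of a simulation.

Divide $[0,1)$ into $A$ intervals, and call the interval containing a number its *label*. A *simulation* has a finite state set $\mathcal S$ and a fixed initial state $s_0$. It computes $s_n$ from $s_{n-1}$ and the label of $u_n$. One step consumes one number, so the state includes such things as a partly built cluster. For $f:\mathcal S\to[0,1]$, the result of a run is
$$F_R=\frac1R\sum_{n=n_0+1}^{n_0+R}f(s_n).$$
The *ideal* generator produces independent uniform elements of $G$. Let $\rho$ be the stationary law of the simulation under the ideal generator, and let $\mu$ be the mean of $f$ under $\rho$. This is the exact value, apart from the rounding of probabilities to $b$ bits. We write $\|Z\|=(\mathbb EZ^2)^{1/2}$.

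An average over completed updates is a ratio $F_R/F_R'\in[0,1]$, where $f'$ indicates the end of an update and $0/0=0$. It satisfies
$$|F_R/F'_R-\mu/\mu'|\le(|F_R-\mu|+|F_R'-\mu'|)/\mu'.$$
Bounds on $\|F_R-\mu\|$ therefore carry over to the energy, and to the specific heat, which is a Lipschitz function of two such ratios.

A *reset word* is a string of labels that sends all states to one state. The *memory time* $\xi\ge1$ is the least length at which an ideal string is a reset word with probability at least $1/2$. Any string containing a reset word is itself one, so
$$\Pr(\ell\text{ ideal labels are not a reset word})\le2^{-\lfloor\ell/\xi\rfloor}.\tag1$$
This is the coalescence used by Propp and Wilson [16]. If $\xi$ is finite then $\rho$ is unique.

We use a periodic lattice of $V=L^2$ sites, $L\ge3$, and the following implementations.

- **Wolff [17].** One number chooses the starting site. One number is then drawn for each untested bond leading to an aligned site outside the cluster, in an order given by a fixed rule.
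- **SW [18].** Sites are scanned lexicographically, and one number is drawn for each aligned right or lower bond. Then one number per cluster assigns its new spin.
- **Heat bath.** The integer part of $Vu$ chooses a site, and the fractional part chooses its spin.

After each cluster update we clear the work space and, if necessary, reverse all spins so that the first is positive. This does not affect the energy.

The cluster algorithms consume a variable quantity of numbers, so two copies reading the same stream are generally out of step. They can nevertheless be reset.

**Proposition 1.** *For each $L\ge3$ and each finite positive temperature, the Wolff and SW algorithms have reset words. Hence $\xi$ is bounded uniformly for all sufficiently large $b$. For the heat bath algorithm at the critical point, $\xi\le L^C$ whenever $b\ge C'\log L$, with absolute constants $C,C'$.*

*Proof.* Let 0 and 1 be the labels of the lowest and highest intervals. Label 0 chooses the first site, occupies a bond, or assigns spin $+$. Label 1 chooses the last site, leaves a bond vacant, or assigns spin $-$.

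We use a criterion modeled on Černý's automaton [19]. Suppose that:

- a long string of 0's sends every state into a cycle $c_0,\dots,c_{N-1}$, which 0 rotates;
- some word $W$ sends each $c_i$ to $c_{i+a-\delta(i)}$, where $a$ is constant and $\delta:\mathbb Z_N\to\{0,1\}$ is not invariant under any nonzero shift.

Take two states of the cycle at separation $s$, with $0<s<N$. The numbers $\delta(i+s)-\delta(i)$ sum to zero and do not all vanish, so one of them equals 1. Rotating the pair to that position and applying $W$ reduces the separation to $s-1$. By repetition we can merge any pair, and then all states.

For Wolff, each update read from 0's reverses the whole domain of the first site. This enlarges that domain until the lattice is ordered. Each update then takes $N=V$ numbers. Let $c_i$ be the state $i$ numbers into such an update, and take $W=1\,0^V$. From $c_0$, the 1 only changes the starting site, and $W$ leads to $c_1$. From $c_i$ with $i\ne0$, it rejects one bond. The lattice without that bond is connected, so the cluster still fills it, one step late, and $W$ leads back to $c_i$. The criterion applies with $a=1$, $\delta(0)=0$, and $\delta(i)=1$ otherwise.

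For SW, a full update read from 0's orders the lattice, after which each update takes $N=2V+1$ numbers. Number the bonds from zero in scanning order. Let $W$ have length $3N$, with 1's exactly at the positions of the four bonds of the first site. The first such position is 0 and the last is $t=2V-2L+1>N/2$.

The torus is 4-edge-connected. So an update of the ordered lattice with at most three vacant bonds has one cluster, takes $N$ numbers and ends ordered. An update with four vacant bonds has at most two clusters, and these receive label 0. It takes $N$ or $N+1$ numbers and also ends ordered. Thus $W$ sends $c_i$ to $c_{i-\delta(i)}$, with $\delta(i)\in\{0,1\}$ and $\delta(0)=1$.

For $N-t\le i<N$, the first and last 1 fall in different updates, so $\delta(i)=0$. A nonzero function on $\mathbb Z_N$ with more than $N/2$ consecutive zeros has no proper period. The criterion applies again.

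Finally, the heat bath update is monotone. The probability of no reset by time $t$ is therefore at most $V$ times the total variation distance between the chains started from all $+$ and all $-$. Lubetzky and Sly [20] proved that the inverse spectral gap on the critical torus is at most a fixed power of $L$. Every configuration has Gibbs probability at least $e^{-O(V)}$. So with uniform real numbers the probability of no reset is below $1/4$ at some $t\le L^C$. Rounding to $b$ bits changes it by at most $tA2^{1-b}$, with $A=6V$. ∎

## 3 Results

The first theorem covers every operation and every choice of taps.

**Theorem 1.** *Let a simulation with memory time $\xi$ be driven by an LFG of lag $P$, and let $n_0\ge P$. For every run length $R$,*
$$|\mathbb EF_R-\mu|\le2^{-\lfloor P/\xi\rfloor}.\tag2$$
*For any integer $j\ge3$, put $R_*=2^{\lfloor P/(4j\xi)^j\rfloor}$. Then*
$$\|F_R-\mu\|\le5\sqrt{j\xi}\,\min(R,R_*)^{-1/2+1/j}.\tag3$$
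*Both bounds remain true if each $X_n$ is replaced by $\sigma_n(X_n)$, where the $\sigma_n$ are any permutations of $G$ chosen independently of the seed.*

The last statement shows that mixing in a second generator, as RANMAR does, cannot destroy the guarantee. The proof needs two lemmas. Let $\theta\in\mathbb F_{2^P}$ be a root of $T$.

**Lemma 1.** *If $\theta^{n_1},\dots,\theta^{n_k}$ are linearly independent over $\mathbb F_2$, then $X_{n_1},\dots,X_{n_k}$ are independent and uniform.*

*Proof.* We have $X_n=\sum_{i<P}a_{n,i}X_i$, where $\sum a_{n,i}z^i$ is the remainder of $z^n$ modulo $T$. The matrix $(a_{n_r,i})$ has rank $k$ modulo 2, so some $k\times k$ submatrix has odd determinant. Since $|G|$ is a power of 2, this submatrix acts bijectively on $G^k$. Now condition on the other seed words. ∎

In particular any $P$ consecutive outputs are ideal. Two distant windows of $\ell\le P$ outputs can still be dependent. Call $n$ *resonant* if
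$$\theta^n=p(\theta)/q(\theta)$$
for some nonzero $p,q\in\mathbb F_2[z]$ of degree less than $\ell$. By Lemma 1, windows at a nonresonant distance are independent.

There are about $4^\ell$ such fractions. We need $\ell\approx\xi\log_2R$, so this number far exceeds $R$. The main step is to show that few of the fractions can occur within one run.

**Lemma 2.** *Let $2\le R\le R_*$, $\lambda=\lceil\log_2R\rceil$, $\ell=\xi\lambda$ and $K=4j\xi$. At most $4KR^{2/j}$ integers $n$ with $|n|<R$ are resonant.*

Counting fractions of small height through their products is an idea of Bourgain, Konyagin and Shparlinski [21]; see also Mérai [22] for function fields. We use products with exponents $1,K,K^2,\dots$, which keeps the dependence on $\xi$ polynomial.

*Proof.* The hypothesis gives $P\ge\lambda K^j$. For each resonant $n$ choose $p_n,q_n$. With $M=K/2$, write
$$p_n=p_n'\,(p_n'')^M,\qquad q_n=q_n'\,(q_n'')^M,$$
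where every irreducible factor of $p_n'$ or $q_n'$ has multiplicity less than $M$.

Since $M\deg p_n''<\xi\lambda$, we have $2j\deg p_n''\le\lambda-1<\log_2R$. So $p_n''$ has fewer than $2R^{1/(2j)}$ possible values, and the same holds for $q_n''$. Sort the resonant $n$ by the pair $(p_n'',q_n'')$. There are at most $4R^{1/j}$ classes, and it suffices to prove $|B|\le KR^{1/j}$ for each class $B$.

We claim that the map
$$(n_1,\dots,n_j)\mapsto\sum_in_iK^{i-1}\tag4$$
is injective on $B^j$. Associate with a tuple the rational function
$$\Phi=\prod_i(p_{n_i}/q_{n_i})^{K^{i-1}}.$$
Its numerator and denominator have degree less than $\ell K^j/(K-1)\le P/2$. Two tuples with the same sum (4) have the same value $\Phi(\theta)$. Cross-multiplying gives a polynomial of degree less than $P$ that vanishes at $\theta$, and so is zero. The two functions $\Phi$ are therefore equal.

Remove from $\Phi$ the factor coming from $p''$ and $q''$, which is the same for all tuples. In what remains, an irreducible polynomial has exponent $\sum e_iK^{i-1}$, where $e_i$ is its exponent in $p'_{n_i}/q'_{n_i}$. Since $|e_i|<K/2$, this sum determines every $e_i$. Hence $\Phi$ determines each $p_{n_i}/q_{n_i}$, and so each $\theta^{n_i}$. It determines $n_i$ because $\theta$ has order $2^P-1\ge2R$. This proves the claim.

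The sum (4) takes at most $RK^j$ values, so $|B|^j\le RK^j$. ∎

*Proof of Theorem 1.* We truncate the dependence on the past, as in Refs. [11,12]. Fix $\ell\le P$. Let $g_n$ be the value of $f$ after reading $u_{n-\ell+1},\dots,u_n$, averaged over a starting state with law $\rho$. This window is ideal, so $\mathbb Eg_n=\mu$. If it is a reset word then $g_n=f(s_n)$. By (1),
$$\Pr(g_n\ne f(s_n))\le2^{-\lfloor\ell/\xi\rfloor}.\tag5$$
Taking $\ell=P$ proves (2).

For $2\le R\le R_*$, take $\ell$ as in Lemma 2. Then (5) gives $\|g_n-f(s_n)\|\le R^{-1/2}$. The covariance of $g_n$ and $g_{n'}$ is at most $1/4$, and vanishes unless $n-n'$ is resonant. The average of the $g_n$ over the run therefore has variance at most $KR^{2/j-1}$. Hence
$$\|F_R-\mu\|\le R^{-1/2}+\sqrt K\,R^{-1/2+1/j}\le3\sqrt{j\xi}\,R^{-1/2+1/j}.$$
This bound is trivial for $R=1$, and so is (3) for $R_*=1$. Split any longer run into pieces with lengths between $R_*/2$ and $R_*$. The triangle inequality gives (3), since $3\sqrt2<5$.

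We used only the uniformity of windows and the independence of nonresonant pairs. Both still hold after conditioning on the $\sigma_n$. ∎

The form of (3) cannot be improved, apart from the term $1/j$ and the constants. Let $f$ depend only on the latest label, with standard deviation $\sigma_f>0$, and use $\oplus$. Outputs within a period are pairwise independent by Lemma 1. The error is then exactly $\sigma_fR^{-1/2}$ for $R\le2^P-1$, and is $\sigma_f(2^P-1)^{-1/2}$ at every multiple of the period.

We turn to the effect of the word length. For $\oplus$, $+$ and $-$, longer words do not remove the known triplet correlation [6,7]. For every $b\ge2$, the probability that $u_n,u_{n-P},u_{n-Q}$ all lie below $1/4$ is $1/16$ for $\oplus$ and at least $1/32$ for $\pm$. The ideal value is $1/64$. A simulation recording this event has bias at least $1/64$. Multiplication behaves differently.

**Theorem 2.** *Consider $\mathrm F(P,Q,*)$.*

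*(a) Let $b$ be even. Take three distinct indices differing by less than $2^P-1$. The probability that the three outputs lie in three given intervals is within $8b^32^{-b}$ of its ideal value.*

*(b) Put*
$$w=\left\lfloor\sqrt{\frac{b}{48(6+\log_2A)\log_2b}}\right\rfloor.$$
*Take at most $w$ distinct indices differing by less than $(2^P-1)2^w$. The labels of these outputs are within total variation distance $2^{-w}$ of the labels of independent uniform real numbers.*

The bound in (a) is $2^{-14}$ for 32-bit words and $2^{-43}$ for 64-bit words. The proof starts from the standard reduction of an exponential sum modulo a prime power to a congruence. Bhakta and Shparlinski [23] review such sums for sparse polynomials, and treat related power generators modulo a prime in fixed dimension. In (b) both the number of terms and their exponents must be allowed to grow.

*Proof.* Write $\mathbf e(x)=e^{2\pi ix}$ and $m=\lfloor b/2\rfloor$, and let $v(h)$ be the exponent of 2 in $h$. On odd residues $X$, the indicator of an interval has the expansion $\sum_h\gamma_h\mathbf e(hX/2^b)$, over $-2^{b-2}<h\le2^{b-2}$. Here $\gamma_0$ is the ideal probability of the interval. Summing a geometric series gives $|\gamma_h|\le1/(2|h|)$ for $h\ne0$. Therefore
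$$\sum_h|\gamma_h|\le b,\qquad\sum_{h\ne0,\ v(h)\ge k}|\gamma_h|\le b\,2^{-k}.\tag6$$
We must bound
$$\Gamma(h)=\mathbb E\,\mathbf e\Big(2^{-b}\sum_ih_iX_{n_i}\Big),\qquad h\ne0.$$

(a) The three outputs are pairwise independent by Lemma 1, so only terms with every $h_i\ne0$ contribute. They are fully independent unless $\theta^{n_3}=\theta^{n_1}+\theta^{n_2}$. In that case, complete the exponent vectors of $x=X_{n_1}$ and $y=X_{n_2}$ to a matrix of odd determinant. In these coordinates the third output is $z=cx^\alpha y^\beta$, with $\alpha,\beta$ odd and $c$ independent of $(x,y)$. Condition on $c$.

Replace $x$ by $x(1+2^mt)$ and $y$ by $y(1+2^mt')$, and average over $t,t'$ modulo $2^m$. This bounds $|\Gamma(h)|$ by the probability that
$$h_1x+\alpha h_3z\equiv h_2y+\beta h_3z\equiv0\pmod{2^m}.$$
Let $k=\min v(h_i)$. If $k<m$, a solution requires all $v(h_i)=k$. Then, modulo $2^{m-k}$, both $x$ and $y$ are fixed odd multiples of $z$, and so $z^{\alpha+\beta-1}$ is fixed. An odd power permutes the odd residues, so $x$ and $y$ are determined modulo $2^{m-k}$. Thus $|\Gamma(h)|\le4^{k+1}2^{-b}$, which is trivially true also for $k\ge m$. By (6), the total error is at most
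$$\sum_{k\ge0}(b2^{-k})^3\,4^{k+1}2^{-b}=8b^32^{-b}.$$

(b) We may assume that $w\ge1$ and, by adding indices, that there are exactly $w$. Note that $m\ge b/3$ and $2w^2\le m/8$. Suppose some $h_i\ne0$ has $v(h_i)\le m/8$, and renumber so that $i=1$. We show that
$$|\Gamma(h)|\le8w\,2^{-m/(16w)}.\tag7$$

Consider integer solutions of $Y_n=Y_{n-P}+Y_{n-Q}$. For every $k\ge1$, some solution has period $(2^P-1)2^{k-1}$ modulo $2^k$. Brent [24] proved this for primitive trinomials with $P>2$. For $P=2$ it is the classical period of the Fibonacci numbers [25]. Consequently no difference $n_1-n_i$ with $i\ge2$ is a period of all solutions modulo $2^{w+1}$.

Regard $Y_{n_1}$ and the differences $Y_{n_1}-Y_{n_i}$ as $w$ linear forms in $Y_0,\dots,Y_{P-1}$. Shifts of solutions are solutions, so no difference vanishes identically modulo $2^{w+1}$. Nor does $Y_{n_1}$, since $\theta^{n_1}\ne0$. For uniform initial values modulo $2^{2w+1}$, each form therefore vanishes with probability at most $2^{-w-1}<1/w$. So there is a nonnegative solution whose values $y_i=Y_{n_i}$ satisfy
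$$v\Big(y_1\prod_{i\ge2}(y_1-y_i)\Big)\le2w^2\le m/8.\tag8$$

For odd $u$, the substitution $X_n\mapsto X_nu^{Y_n}$ preserves the recurrence and the uniform law of the seed. Taking $u=1+2^{b-m}t$ and averaging over $t$ gives
$$|\Gamma(h)|\le\Pr\Big(\sum_ih_iy_iX_{n_i}\equiv0\bmod2^m\Big).$$
Substitute again, with $u=1+2^rt$ and $r=\lfloor m/(4w)\rfloor\ge m/(8w)$. It suffices to bound, for each fixed seed, the proportion of $t$ that are roots modulo $2^m$ of
$$\sum_ih_iy_iX_{n_i}(1+2^rt)^{y_i}=\sum_k2^{rk}B_kt^k,\qquad B_k=\sum_ih_iy_iX_{n_i}\binom{y_i}{k}.$$
Modulo $2^m$ we may truncate this polynomial at degree $D=8w$.

The polynomial $\prod_{i\ge2}(y-y_i)$ is an integer combination of the $\binom yk$ with $k<w$. Hence $h_1y_1X_{n_1}\prod_{i\ge2}(y_1-y_i)$ is an integer combination of $B_0,\dots,B_{w-1}$. By (8), one of these has $v(B_k)\le m/4$. The corresponding coefficient $2^{rk}B_k$ has valuation at most $m/2$.

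Put $s=\lceil m/(2D)\rceil$. Suppose that there were $D+1$ roots distinct modulo $2^s$. Lagrange interpolation at these roots would show that every coefficient has valuation at least $m-D(s-1)>m/2$, a contradiction. The roots thus occupy at most $D$ classes modulo $2^s$, which proves (7).

By (6), the remaining $h\ne0$ have total weight at most $wb^w2^{-m/8}$. Replacing ideal probabilities by interval lengths costs at most $w2^{1-b}$. Summing over the $A^w$ strings of labels bounds the distance by
$$10w\,(Ab)^w\,2^{-m/(16w)}.$$
This is at most $2^{-w}$, because $10w\le2^{4w}$ and
$$\frac m{16w}\ge\frac b{48w}\ge w(5+\log_2A+\log_2b).\qquad∎$$

**Corollary.** *Fix a simulation with a reset word, and define $\mu$ and $\xi$ using uniform real numbers. Drive it with $\mathrm F(P,Q,*)$, with $n_0\ge w$. For every $R$,*
$$|\mathbb EF_R-\mu|\le2^{-w}+2^{-\lfloor w/\xi\rfloor}.$$
*If $b,R\to\infty$ with $\log R=o(\sqrt{b/\log b})$, then $\sqrt R(F_R-\mu)$ has the same limiting law $N(0,\sigma^2)$ as for independent numbers, whatever the lags.*

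*Proof.* Take $\nu$ times in a run of length $R\le2^w$, and the windows of length $\ell=\lfloor w/\nu\rfloor$ ending at these times. By Theorem 2(b), their labels can be coupled with those driving a stationary ideal simulation, with failure probability at most $2^{-w}$. If the labels agree and each window is a reset word, the states agree. The joint law of the $\nu$ states is therefore within
$$\varepsilon_\nu=2^{-w}+\nu2^{-\lfloor\ell/\xi\rfloor}$$
of the ideal law. The case $\nu=1$ needs no restriction on $R$, and gives the first claim.

The $\nu$th moment of $\sqrt R(F_R-\mu)$ differs from its ideal value by at most $2R^{\nu/2}\varepsilon_\nu$, which tends to zero. The ideal moments converge to the Gaussian ones, as for any finite ergodic chain. The method of moments completes the proof. ∎

The binned estimate $\hat\sigma^2$ is quadratic in the $f(s_n)$, with coefficients bounded by a power of $R$. The case $\nu=4$ thus shows that $\mathbb E(\hat\sigma^2-\sigma^2)^2\to0$ whenever this holds for independent numbers. If it does, and $\sigma>0$, the deviation and $\chi^2$ statistics of 25 independent values of $F_R$ have their ideal limiting laws. In this limit the multiplicative generator passes both kinds of test used in Ref. [2] as often as true random numbers do.

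We have not established a reset word for sequential Metropolis. A weaker bound holds without one. It is a quantitative form of a theorem of Schnorr and Stimm [26], obtained by a standard concentration argument.

**Proposition 2.** *Let the ideal chain be irreducible, with transition operator $\Pi$. Let $U-\Pi U=f-\mu$ and $H=\max U-\min U$. Suppose any $d$ consecutive labels are within total variation distance $\varepsilon$ of ideal ones. If $d$ divides $R$, then*
$$\|F_R-\mu\|\le H\sqrt{\frac{1+\ln(2|\mathcal S|)}{2d}}+\frac Hd+\sqrt\varepsilon.$$

*Proof.* For ideal input and initial state $s$, the sum $\sum_{n=1}^d(f(s_n)-\mu)$ differs by at most $H$ from the martingale sum $Z_s=\sum_{n=1}^d(U(s_n)-\Pi U(s_{n-1}))$. The Azuma–Hoeffding inequality gives
$$\Pr(\max_sZ_s^2>x)\le2|\mathcal S|\,e^{-2x/(dH^2)}.$$
Integration gives $\mathbb E\max_sZ_s^2\le dH^2(1+\ln(2|\mathcal S|))/2$.

The error of a block average, maximized over the initial state, is a function of the labels with values in $[0,1]$. Using the generator increases its mean square by at most $\varepsilon$. Apply the triangle inequality to the blocks. ∎

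Each Metropolis step preserves the strictly positive Gibbs measure, so no configuration is transient. The states reachable from an ordered start therefore form an irreducible class. For large $b$, rounding does not change which transitions are possible.

Taking $d=P$ and $\varepsilon=0$ gives an error $O(P^{-1/2})$ for every LFG. Taking $d=w$ and $\varepsilon=2^{-w}$, with uniform real numbers as the reference, gives $O((\log b/b)^{1/4})$ for multiplication at any lag.

## 4 Conclusions

On a fixed lattice, the bias of an LFG in the Wolff and SW algorithms falls at least exponentially with the lag. The total error follows the Monte Carlo rate, up to an arbitrarily small loss in the exponent, for exponentially long runs. No primitive polynomial is an exception, and mixing with an independent generator preserves both statements. This does not conflict with the power laws of Ref. [3], which concern lattices whose clusters are larger than the lag. For the critical heat bath algorithm, a lag polynomial in $L$ and linear in $\log R$ suffices.

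Multiplication offers a second remedy. Longer words remove its bias at any fixed lag, which is false for the other operations. With 64-bit words, all three-point correlations at distances below $2^P-1$ are already at most $2^{-43}$.

Apart from that three-point bound, the results are mainly asymptotic. Our bounds on $\xi$ for the cluster algorithms are very large, and Theorem 2(b) requires words far longer than 64 bits. They do not certify a particular lag for the $16\times16$ test. Theorem 1 bounds the size of the error, but does not assert that the usual error bar is exact. We have not treated linear congruential or subtract-with-carry generators. The main remaining problem is to replace the memory time in Theorem 1 by the mixing time of the simulation.
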